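\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\medskip}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Oc}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{center}
{\LARGE\textbf{Approximation of holomorphic maps by Nash maps via Weierstrass division}}
\vspace*{6mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Lempert's theorem on Nash approximation of
holomorphic maps between affine algebraic varieties. It is an induction on the
dimension of the source, based on Weierstrass division, and uses no
desingularization.\vspace*{1mm}\\
\textbf{MSC (2020):} 32E30, 32B05, 14B12
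\end{abstract}

\section{Introduction}

Artin's theorems \cite{A68}, \cite{A69} show that, near a point, a holomorphic
solution of a system of polynomial equations can be approximated by algebraic
solutions. L.~Lempert \cite{Lem} proved that this can also be done globally.

\begin{theorem}\label{main}
Let $K$ be a holomorphically convex compact subset of a complex affine algebraic
variety $W$. Then every holomorphic map $f$ from $K$ to a complex affine algebraic
variety $V$ is the uniform limit of a sequence of Nash maps $f_\nu:K\to V$.
\end{theorem}
(The varieties may be singular and reducible. The terminology is explained in
Section \ref{nash}. Earlier results cover $W=\C$, see \cite{vD}, and nonsingular
$V$, see \cite{DLS}.)

Lempert derived Theorem \ref{main} from Popescu's general N\'eron desingularization
\cite{Po}, which is also the basis of the real analogue in \cite{CRS}. Bilski and
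Parusi\'nski \cite{BP} gave a geometric argument instead. They use normalization,
generic projections, a sequence of modifications along divisors, and a theorem on
convergence of holomorphic chains from \cite{B}, in order to reach the case where
$f^{-1}(\mathrm{Sing}(V))$ has codimension at least two. That case is treated by
Hartogs extension (see also Section \ref{remark}). The local theorem, on the other
hand, needs only Artin's induction on the number of variables by Weierstrass
division. A version of this induction for uniform approximation near a point was
given by Bilski and Scheiblechner \cite{BS}; for a semi-global result see \cite{B}.

The aim of this paper is to show that Artin's induction proves Theorem \ref{main}
itself, once the linear projection $\C^n\to\C^{n-1}$ is replaced by the map
\begin{equation}\label{pi}
\pi(x)=(x_1^N-x_n^N,\ldots,x_{n-1}^N-x_n^N)
\end{equation}
with $N$ large. For a polydisc the main tools are the Weierstrass theorems and the
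implicit function theorem. Cartan's Theorem B is used only to pass from $K$ to a
polydisc.

Several ingredients are borrowed. The inductive scheme is Artin's, in a form close
to \cite{vD} and \cite{BS}. Lemma \ref{newton} is a variant of Tougeron's implicit
function theorem \cite{To}. The reduction to a polydisc follows Oka's embedding
method and \cite[p.~339]{Lem}. Differences of high powers, as in (\ref{pi}), come
from Bishop's construction of special analytic polyhedra \cite{Bi}, and the radius
in Proposition \ref{prep} is chosen as in H.~Cartan's minimum modulus lemma. What
appears to be new is the use of (\ref{pi}) to obtain a Weierstrass division which is
valid around a whole polydisc and preserves polynomial equations.

Section \ref{outline} describes the idea, Section \ref{prelim} collects the
classical tools, and Section \ref{proofs} contains the proof.

\section{Outline of the proof of Theorem \ref{main}}\label{outline}

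In Section \ref{reduction} we deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{poly}
Let $K\subset\C^n$ be a compact polydisc, let $G:\C^n\times\C^q\to\C^s$ be a
polynomial map, and let $f:K\to\C^q$ be a holomorphic map with $G(x,f(x))=0$. Then
$f$ is the uniform limit on $K$ of Nash maps $f_\nu:K\to\C^q$ with
$G(x,f_\nu(x))=0$.
\end{theorem}

Recall how the local theorem is proved. One chooses the equations so that a maximal
minor $\delta$ of their Jacobian matrix along $f$ is not identically zero. By
Newton's method it is enough to solve them modulo $\delta^2$. Weierstrass division
turns this into a system of polynomial equations for functions of $n-1$ variables.

Division requires $\delta$ to have no zeros on the boundaries of the fibers of the
projection. On a given polydisc this usually fails for linear projections. So let
$K$ be the unit polydisc, and consider the set where all components of the map
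(\ref{pi}) have modulus at most $2$. It contains $K$. In the region $|x_n|\geq r>1$
it consists of $N^{n-1}$ tubes around lines through the origin, of width
$O(r^{-N})$. The number of tubes grows polynomially in $N$, while their width
decays exponentially. Hence all of them can be cut at one level $|x_n|=\rho$
without meeting the zeros of $\delta$ (Proposition \ref{prep}).

The cut leaves a compact set $L\supset K$ which $\pi$ maps onto a polydisc of
dimension $n-1$. Weierstrass division holds on $L$, and the remainders are
polynomials in $x$ whose coefficients are holomorphic functions of $\pi(x)$
(Proposition \ref{div}). The induction then runs as in the local case.

\section{Preliminaries}\label{prelim}

\subsection{Nash maps}\label{nash}

A holomorphic map on an open subset of $\C^n$ is \emph{Nash} if each of its
components is locally algebraic over $\C(x_1,\ldots,x_n)$. Sums, products and
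compositions of Nash maps are Nash. So are the implicit functions defined by
polynomial equations with invertible Jacobian matrix (see \cite{Tw}).

A map on a compact set $K\subset\C^n$ is called holomorphic, or Nash, if it is given
with this property on some neighborhood of $K$. Identities between such maps are
required to hold near $K$. The ring of holomorphic functions on $K$ is denoted by
$\Oc(K)$.

In Theorem \ref{main} we regard $W\subset\C^n$ and $V\subset\C^q$ as algebraic sets,
and $f$ is defined on a neighborhood of $K$ in $W$. Holomorphic convexity means that
for each $a\in W\setminus K$ there is $h\in\Oc(W)$ with $|h(a)|>\sup_K|h|$. The maps
$f_\nu$ will be restrictions to $W$ of Nash maps defined near $K$ in $\C^n$. They
will take values in $V$, and converge to $f$, on a fixed neighborhood of $K$ in $W$.

\subsection{Theorems of Weierstrass and Cartan}

We use the Weierstrass theorems in the form given by their usual proof with Cauchy
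integrals over the boundary of a disc (see \cite[Chapter 0, Section 1]{GH}).

\begin{theorem}\label{weier}
Let $B\subset\C^m$ be a compact polydisc (a point if $m=0$), let $D\subset\C$ be a
compact disc, and suppose that $g\in\Oc(B\times D)$ has no zeros on
$B\times\partial D$.\\
{\rm(a)} The function $g$ is the product of a unit of $\Oc(B\times D)$ and a monic
polynomial $\omega\in\Oc(B)[t]$ whose roots over $B$ lie in the interior of $D$.\\
{\rm(b)} For any polynomial $\omega$ of this kind, each $h\in\Oc(B\times D)$ is
uniquely of the form $\omega k+r$ with $k\in\Oc(B\times D)$, $r\in\Oc(B)[t]$ and
$\deg r<\deg\omega$.
\end{theorem}

The next two facts are standard consequences of Cartan's Theorem B (see
\cite[Chapter VIII]{GR}).

\begin{theorem}\label{cartan}
Let $U$ be an open polydisc in $\C^m$, or $\C^m$ itself.\\
{\rm(a)} Every holomorphic function on a closed analytic subset of $U$ extends
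holomorphically to $U$.\\
{\rm(b)} If $h\in\Oc(U)$ belongs locally to the ideal generated by
$R_1,\ldots,R_l\in\Oc(U)$, then $h=\sum_jv_jR_j$ for some $v_j\in\Oc(U)$.
\end{theorem}

\subsection{Correction of approximate solutions}

For a polynomial map $P:\C^n_x\times\C^q_y\to\C^c$ we denote by $P_y$ its $c\times q$
Jacobian matrix with respect to $y$. The $c\times c$ identity matrix is denoted by $I$.

\begin{lemma}\label{newton}
Let $K\subset\C^n$ be compact. Let $w_\nu,g_\nu,M_\nu,e_\nu,E_\nu$ be uniformly
bounded Nash maps on $K$, with values in $\C$, $\C^q$, $\C^{q\times c}$, $\C^c$,
$\C^{c\times c}$ respectively, such that
$$P(x,g_\nu)=w_\nu^2e_\nu,\qquad P_y(x,g_\nu)M_\nu=w_\nu I+w_\nu^2E_\nu .$$
If $e_\nu,E_\nu\to0$ uniformly on $K$, then for large $\nu$ there are Nash maps
$f_\nu:K\to\C^q$ such that $P(x,f_\nu)=0$ and $f_\nu-g_\nu\to0$ uniformly on $K$.
\end{lemma}

\proof Write $p=(x,y,w,M)$. For $z\in\C^c$, Taylor's formula gives
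$$P(x,y+wMz)=P(x,y)+wP_y(x,y)Mz+w^2\Theta(p,z),$$
where $\Theta$ is a polynomial map vanishing to second order at $z=0$. If
$P(x,y)=w^2e$ and $P_y(x,y)M=wI+w^2E$, then the right-hand side vanishes as soon as
\begin{equation}\label{fixed}
z=-e-wEz-\Theta(p,z).
\end{equation}
Let $\Gamma$ be an open ball containing the images of $K$ under all the maps
$p_\nu=(x,g_\nu,w_\nu,M_\nu)$. Choose $r>0$ so that $\|\Theta_z(p,z)\|\leq1/4$ for
$p\in\Gamma$ and $\|z\|\leq r$. For $p\in\Gamma$ and $(e,E)$ in a small neighborhood
of $0$, we have $\|e\|<r/2$ and $\|wE\|<1/4$. The right-hand side of (\ref{fixed})
then maps the ball $\|z\|\leq r$ into itself with Lipschitz constant $1/2$. Its
fixed point $\psi(p,e,E)$ has norm at most $2\|e\|$, and $\psi$ is Nash by the
implicit function theorem. Take
$f_\nu=g_\nu+w_\nu M_\nu\,\psi(p_\nu,e_\nu,E_\nu)$.\qed

\section{Proof of Theorem \ref{main}}\label{proofs}

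\subsection{Reduction to a polydisc}\label{reduction}

Assume Theorem \ref{poly}, and let $f$ be holomorphic on an open neighborhood
$\Omega$ of $K$ in $W\subset\C^n$. After rescaling, $K$ lies in the open unit
polydisc. For each point $a$ of the compact set
$\{x\in W\setminus\Omega:\max_i|x_i|\leq1\}$ there is $h\in\Oc(W)$ with
$\sup_K|h|<1<|h(a)|$. By Theorem \ref{cartan}(a) and Taylor expansion, $h$ can be
taken to be a polynomial. Finitely many such polynomials $h_1,\ldots,h_l$ serve for
all the points $a$. Replace $W$ by its image under the closed embedding
$x\mapsto(x,h_1(x),\ldots,h_l(x))$. We may thus assume that $K$ lies in the interior
of the compact unit polydisc $\Delta$, and that $W\cap\Delta\subset\Omega$.

Then $W\cap U\subset\Omega$ for some open polydisc $U\supset\Delta$. By Theorem
\ref{cartan}(a), $f|_{W\cap U}$ extends to a holomorphic map $F:U\to\C^q$. Let $W$
be defined by polynomials $R_j$, and $V$ by polynomials $Q_i$. The functions
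$Q_i\circ F$ vanish on $W\cap U$. By the local analytic Nullstellensatz and
compactness of $\Delta$, there is $k\geq1$ such that near $\Delta$ all
$(Q_i\circ F)^k$ belong locally to the ideal generated by the $R_j$. Theorem
\ref{cartan}(b), applied on a smaller polydisc around $\Delta$, gives
$$Q_i(F(x))^k=\sum_jv_{ij}(x)R_j(x),\qquad v_{ij}\in\Oc(\Delta).$$
This is a polynomial system for the unknowns $F$ and $v_{ij}$. By Theorem \ref{poly}
it has Nash solutions $(F_\nu,v_{ij,\nu})$ with $F_\nu\to F$ uniformly on $\Delta$.
On $W$ the right-hand sides vanish, so $F_\nu(W\cap\Delta)\subset V$. The
restrictions of the maps $F_\nu$ to $W$ are the required approximations.\qed

\subsection{Proof of Theorem \ref{poly}}

Let $n\geq1$. Given an integer $N\geq2$ and a number $\rho>1$, define $\pi$ by
(\ref{pi}) and put
$$B=\{b\in\C^{n-1}:|b_i|\leq2\mbox{ for all }i\},\qquad
L=\{x\in\C^n:\pi(x)\in B,\ |x_n|\leq\rho\}.$$
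The set $L$ is compact and contains the compact unit polydisc $\Delta$. Let $S$ be
the subring of $\Oc(L)$ generated by $x_1,\ldots,x_n$ and the functions $a\circ\pi$
with $a\in\Oc(B)$. We need two propositions, which are proved in Sections
\ref{secprep} and \ref{secdiv}.

\begin{proposition}\label{prep}
Let $\delta$ be holomorphic on an open set $U\supset\Delta$, with $\delta(0)\neq0$.
Then $N$ and $\rho$ can be chosen so that $L\subset U$ and $\delta$ has no zeros on
$L\cap\{|x_n|=\rho\}$.
\end{proposition}

\begin{proposition}\label{div}
Suppose that $\delta\in\Oc(L)$ has no zeros on $L\cap\{|x_n|=\rho\}$.\\
{\rm(a)} Every element of $\Oc(L)$ is a uniform limit on $L$ of polynomials.\\
{\rm(b)} There is $w\in S\cap\delta\Oc(L)$ such that $\Oc(L)=S+w^2\Oc(L)$, and such
that every $h\in\Oc(L)$ with $w^2h\in S$ belongs to $S$.\\
{\rm(c)} Assume Theorem \ref{poly} in dimension $n-1$. Then every solution of a
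polynomial system $G(x,y)=0$ with components in $S$ is a uniform limit on $L$ of
Nash solutions.
\end{proposition}

We prove Theorem \ref{poly} by induction on $n$, the case $n=0$ being trivial.
Let $f$ be holomorphic on an open polydisc $U\supset K$.

\medskip\noindent\textit{Step 1. Choice of equations.}
Let $X\subset\C^n\times\C^q$ be the Zariski closure of the graph of $f$. It is
irreducible because $U$ is connected, and $G$ vanishes on it. Let $c$ be its
codimension. If $c=0$, then $G=0$ and Taylor polynomials of $f$ will do, so assume
$c\geq1$. The points $x$ with $(x,f(x))\in\mathrm{Sing}(X)$ form a proper analytic
subset of $U$. Move the center of $K$ slightly off this subset, enlarge $K$ slightly
so that it contains the original polydisc, and change coordinates affinely. We may
then assume that $K=\Delta$ and that $(0,f(0))$ is a regular point of $X$.

Choose polynomials $P=(P_1,\ldots,P_c)$ vanishing on $X$ whose differentials at
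$(0,f(0))$ are independent. Near this point, $X=\{P=0\}$. It suffices to approximate
$f$ on $K$ by Nash solutions $f_\nu$ of $P=0$. Indeed, for large $\nu$ the graph of
$f_\nu$ over a small neighborhood of $0$ then lies in $X$, and $G(x,f_\nu)=0$ near
$K$ by the identity theorem.

Differentiating $P(x,f(x))=0$ gives $P_x=-P_yf'$ along the graph of $f$. Hence
$P_y(0,f(0))$ has rank $c$, and some $c\times c$ minor $\delta$ of $P_y(x,f(x))$
satisfies $\delta(0)\neq0$. By Cramer's rule there is a holomorphic $q\times c$
matrix $M_0$ on $U$ with $P_y(x,f)M_0=\delta I$.

\medskip\noindent\textit{Step 2. Approximate solutions in $S$.}
Take $L$ from Proposition \ref{prep} and $w$ from Proposition \ref{div}(b). Consider
the polynomial map
$$H(x,w,y,M)=\bigl(P(x,y),\ P_y(x,y)M-wI\bigr).$$
The pair $F=(f,(w/\delta)M_0)$ is holomorphic on $L$ and satisfies $H(x,w,F)=0$. By
Proposition \ref{div}(b), $F=F_0+w^2h$, where $F_0$ has components in $S$ and $h$
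has components in $\Oc(L)$. By Proposition \ref{div}(a) there are polynomial maps
$h_\nu\to h$ uniformly on $L$. Put
$$F_\nu=F_0+w^2h_\nu=F+w^2(h_\nu-h).$$
The first expression shows that $F_\nu$ has components in $S$. The second shows that
$F_\nu\to F$ and, by Taylor's formula for $H$, that
\begin{equation}\label{approx}
H(x,w,F_\nu)=w^2\varepsilon_\nu,
\end{equation}
where $\varepsilon_\nu$ is holomorphic on $L$ and tends to $0$ uniformly. The
left-hand side of (\ref{approx}) has components in $S$. By Proposition \ref{div}(b),
so does $\varepsilon_\nu$.

\medskip\noindent\textit{Step 3. Nash solutions.}
Regard (\ref{approx}) as a polynomial system whose unknowns are the components of
$(w,F_\nu,\varepsilon_\nu)$. We have a solution in $S$. By the induction hypothesis
and Proposition \ref{div}(c), there is a Nash solution
$(w_\nu,(g_\nu,M_\nu),(e_\nu,E_\nu))$ within $1/\nu$ of it on $L$. These maps satisfy
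the hypotheses of Lemma \ref{newton}, and $g_\nu\to f$ uniformly on $L\supset K$.
The lemma gives Nash solutions of $P=0$ converging to $f$ uniformly on $K$.\qed

\subsection{Proof of Proposition \ref{prep}}\label{secprep}

Fix $1<r_1<r_2<r_3\leq2$ such that $U$ contains the compact polydisc $\Delta'$ of
radius $r_3$ about $0$. We will take $\rho\in[r_1,r_2]$. Then the points of $L$
satisfy $|x_i|^N\leq r_2^N+2$, so $L\subset\Delta'$ for large $N$.

Let $T=\{\zeta\in\C^n:|\zeta_1|=\ldots=|\zeta_n|=1\}$. Since $\delta(0)\neq0$, none
of the functions $t\mapsto\delta(t\zeta)$, $\zeta\in T$, vanishes identically on the
disc $|t|<r_3$. By Theorem \ref{weier}(a), the compact set $T\times\{|t|\leq r_2\}$
is covered by finitely many product neighborhoods, on each of which $\delta(t\zeta)$
is a monic polynomial in $t$ times a function of modulus at least $\gamma>0$. Let
$d\geq1$ bound the sum of the degrees of these polynomials. For $\zeta\in T$, let
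$Z_\zeta\subset\C$ be the set of roots of those polynomials which are defined at
$\zeta$. Then $Z_\zeta$ has at most $d$ points, and for $|t|\leq r_2$ and
$0<\eta\leq1$,
\begin{equation}\label{lower}
|\delta(t\zeta)|\geq\gamma\eta^d\quad\mbox{whenever $|t-a|\geq\eta$ for all }a\in Z_\zeta.
\end{equation}
The constants $\gamma$ and $d$ do not depend on $N$.

Now consider the group of order $N^{n-1}$
$$\Lambda=\{\zeta\in T:\zeta_1^N=\ldots=\zeta_{n-1}^N=\zeta_n=1\},$$
and put $\eta=(r_2-r_1)/(3dN^{n-1})$. The intervals $(|a|-\eta,|a|+\eta)$, for
$a\in Z_\zeta$ and $\zeta\in\Lambda$, have total length less than $r_2-r_1$. Choose
$\rho\in[r_1,r_2]$ outside all of them. By (\ref{lower}),
\begin{equation}\label{circles}
|\delta(t\zeta)|\geq C_1N^{-d(n-1)}\quad\mbox{for }|t|=\rho,\ \zeta\in\Lambda,
\end{equation}
with $C_1>0$ independent of $N$.

Let $x\in L$ and $|x_n|=\rho$. The numbers $u_i=(x_i/x_n)^N$ satisfy
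$|u_i-1|\leq2r_1^{-N}$, which is at most $1/2$ for large $N$. On the disc
$|u-1|\leq1/2$ the principal branch of $u^{1/N}$ has derivative of modulus at most
$1$. Hence there is $\zeta\in\Lambda$ with $|x_i/x_n-\zeta_i|\leq2r_1^{-N}$ for all
$i$. Since $\delta$ is Lipschitz on $\Delta'$, we get
$$|\delta(x)-\delta(x_n\zeta)|\leq C_2r_1^{-N},$$
with $C_2$ independent of $N$ and $x$. For large $N$ this is smaller than the lower
bound in (\ref{circles}), so $\delta(x)\neq0$.\qed

\subsection{Proof of Proposition \ref{div}}\label{secdiv}

Let $D=\{|t|\leq\rho\}$ and $\Phi(x)=(\pi(x),x_n)$, so that $L=\Phi^{-1}(B\times D)$.
Up to a polynomial automorphism of the target, $\Phi$ is the map
$x\mapsto(x_1^N,\ldots,x_{n-1}^N,x_n)$. It is proper and surjective, and its fibers
are the orbits of the group $\Lambda$ above, acting by coordinatewise
multiplication. Let $A$ be the set of multi-indices $\alpha$ with $0\leq\alpha_i<N$
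for $i<n$ and $\alpha_n=0$. Every $h\in\Oc(L)$ has a unique expansion
\begin{equation}\label{expand}
h(x)=\sum_{\alpha\in A}x^\alpha\,h_\alpha(\Phi(x)),\qquad h_\alpha\in\Oc(B\times D).
\end{equation}
Indeed, the term with index $\alpha$ must be the average
$N^{1-n}\sum_{\zeta\in\Lambda}\zeta^{-\alpha}h(\zeta x)$, and these averages add up
to $h$. The average is multiplied by $\zeta^\alpha$ when $x$ is replaced by
$\zeta x$. So at points where $x_i=0$, $i<n$, its Taylor series involves only the
powers $x_i^{\alpha_i+jN}$, $j\geq0$. It is therefore $x^\alpha$ times a holomorphic
function of $(x_1^N,\ldots,x_{n-1}^N,x_n)$, as required.

The relations $x_i^N=\pi_i(x)+x_n^N$ show that $h\in S$ if and only if all
$h_\alpha$ belong to $\Oc(B)[t]$. Thus each element of $S$ is uniquely a finite sum
\begin{equation}\label{basis}
\sum_\beta a_\beta(\pi(x))\,x^\beta,\qquad a_\beta\in\Oc(B),\quad
\beta_1,\ldots,\beta_{n-1}<N.
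\end{equation}

(a) Approximate each $h_\alpha$ in (\ref{expand}) by its Taylor polynomials on the
polydisc $B\times D$.

(b) The product $\prod_{\zeta\in\Lambda}\delta(\zeta x)$ is $\Lambda$-invariant, so
it equals $g\circ\Phi$ for some $g\in\Oc(B\times D)$. By the hypothesis on $\delta$,
the function $g$ has no zeros on $B\times\partial D$. Let $\omega$ be the monic
polynomial given by Theorem \ref{weier}(a), and put $w=\omega\circ\Phi\in S$. Up to
a unit $w$ is the above product, so $\delta$ divides $w$ in $\Oc(L)$. Dividing each
$h_\alpha$ in (\ref{expand}) by $\omega^2$ gives $\Oc(L)=S+w^2\Oc(L)$.

If $w^2h\in S$, then each $\omega^2h_\alpha$ belongs to $\Oc(B)[t]$. Divide it by
$\omega^2$ in this polynomial ring. By uniqueness in Theorem \ref{weier}(b), the
quotient is $h_\alpha$. Hence $h\in S$.

(c) Write the given solution in the form (\ref{basis}), with a finite family
$a=(a_\beta)$ of vector coefficients. Let $v=(v_\beta)$ be a corresponding family of
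indeterminates. Reducing by $x_i^N=\pi_i(x)+x_n^N$, we obtain a polynomial identity
$$G\Bigl(x,\sum_\beta v_\beta x^\beta\Bigr)=\sum_\mu G_\mu(\pi(x),v)\,x^\mu,$$
where the sum on the right is finite, $\mu_1,\ldots,\mu_{n-1}<N$, and the $G_\mu$ are
polynomial maps. By uniqueness in (\ref{basis}), $G_\mu(b,a(b))=0$ on $B$ for all
$\mu$. Theorem \ref{poly} in dimension $n-1$ gives Nash solutions
$a_\nu=(a_{\beta,\nu})$ of these equations, converging to $a$ uniformly on $B$. The
maps $\sum_\beta a_{\beta,\nu}(\pi(x))\,x^\beta$ are Nash on $L$, solve $G=0$, and
converge uniformly on $L$ to the given solution.\qed

This completes the proofs of Theorems \ref{poly} and \ref{main}.

\section{A remark on the case of codimension two}\label{remark}

The proof above gives no special role to maps for which $f^{-1}(\mathrm{Sing}(V))$
has codimension at least two. In the arXiv text of \cite{BP}, this case is Lemma 4.1.
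The argument sketched there uses a Nash retraction onto $V$ near $f(E)$, where $E$
is a union of shells surrounding $f^{-1}(\mathrm{Sing}(V))$ and of sets joining
them. Such a retraction need not exist.

For example, let $Q=y_1y_2-y_3^2$, $V=\{Q=0\}$ and $f(x)=(x_1^2,x_2^2,x_1x_2)$, and
let $E\subset\C^2$ be a spherical shell around $0$. Suppose that $\tau$ is a
holomorphic retraction onto $V$ defined near $f(E)$. At $y\in f(E)$ the map
$\mathrm{id}-d\tau_y$ vanishes on $\ker dQ_y$, so it equals $\xi(y)\,dQ_y$ for a
vector $\xi(y)$ depending holomorphically on $y$. Since $Q\circ\tau=0$, we have
$dQ_y(\xi(y))=1$. By Hartogs' theorem, $\xi\circ f$ extends to the ball enclosed by
$E$, and the identity $dQ_{f(x)}((\xi\circ f)(x))=1$ persists there. This is
impossible at $x=0$, where $dQ_{f(0)}=0$.

The statement of that lemma is true, as it follows from Theorem \ref{main}. Theorem
\ref{poly} also contains \cite[Theorem 2.1]{BP}, from which the generalization
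\cite[Theorem 5.1]{BP} is deduced there.

\end{document}
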